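# Large Current Fluctuations of Repulsive Run-and-Tumble Particles at Arbitrary Interaction Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the integrated current $Q$ of one-dimensional run-and-tumble particles (RTPs) started from a quenched step profile. The particles repel through a bounded pair force of arbitrary strength, decaying as $1/|x|^{1+s}$ with $s>0$. Working directly with the microscopic dynamics, we obtain the exact leading large deviations of $Q$ at large time $t_f$, for all currents between the scale $\ell_*$ and the ballistic scale. Here $\ell_*\sim t_f^{1/(1+s)}$ for $s<1$ and $\ell_*\sim t_f^{1/2}$ for $s>1$. Throughout this range the rate function is that of free RTPs. For regularized Riesz gases in the ballistic regime, we prove that the interaction adds a positive correction of order $t_f\ell_*$ to $-\ln P$, up to logarithms. We also determine the optimal history of the particles that carry the current. It follows the free collapse towards the origin until shortly before $t_f$, but any nonzero repulsion modifies the last stage. For $s<1$ the final accumulation layer has width $\ell_*$, up to a logarithm, instead of a width of order one.

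## I. Introduction and main results

### A. Overview

The current produced by a step initial density is a standard probe of non-stationary fluctuations. For independent diffusing particles with fixed (quenched) initial positions, its distribution has a cubic far tail [1]. For independent RTPs, Banerjee, Majumdar, Rosso and Schehr [2] found that this tail crosses over to a ballistic regime with large-deviation speed $t_f^2$. Other preparations and other active ideal gases have since been solved [3–5].

Much less is known with interactions. Macroscopic fluctuation theory (MFT) has been applied to the extreme currents of lattice gases [6,7], to Brownian hard rods [8] and to active lattice gases [9]. For passive long-range systems it gives the current variance of the Riesz gas [10] and the annealed statistics of the log-gas [11].

The closest work is that of Touzo, Le Doussal and Schehr [12], who derived an MFT for RTPs with smooth pair forces. Without interactions they recovered the ballistic rate function and found the optimal history, in which the particles carrying the current collapse onto a layer of width $O(1)$ at the origin. Beyond the variance, they treated interactions to first order in the coupling, for short-range forces, with annealed initial conditions or reservoirs. They left three problems open:

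- large deviations at stronger coupling;
- large deviations for long-range forces;
- whether, and on which scales, a weak repulsion modifies the accumulation at the origin.

We address these problems for large quenched currents. We use no expansion in the coupling and no coarse graining. We assume neither that the force is weaker than the self-propulsion nor that the homogeneous state is linearly stable.

The general strategy is the classical one of exponential martingales and relative entropy [13]. Large deviations for rank-dependent dynamics were studied in Ref. [14], and products of single-particle solutions were used in Ref. [15] to compare repulsive and free Brownian particles. The specific ingredient here is an inequality showing that, for ranked particles, the repulsion acts at most as a small uniform drift.

Section II establishes this inequality. Section III derives the large deviations, Section IV the optimal history, and Section V the interaction correction. The Appendix bounds the width of the final layer.

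### B. Observables and summary of main results

The particles obey

$$\dot x_i=v_0\sigma_i(t)+\sum_{j\ne i}f(x_i-x_j),\qquad f=-W', \tag{1}$$

where each $\sigma_i=\pm1$ flips independently at rate $\gamma$. There is no thermal noise. We set $v_0=\gamma=1$ unless they are displayed. The force is odd and Lipschitz, and for some $s>0$

$$0\le f(r)\le C(1+r)^{-1-s},\qquad r\ge0. \tag{H1}$$

To show that the interaction does have an effect, we also assume that $f$ is $C^1$ and

$$f(r)\ge c\,r(1+r)^{-2-s},\qquad |f'(r)|\le C(1+r)^{-1-s}. \tag{H2}$$

The regularized Riesz force of Ref. [12], $f(x)=gx/(|x|^{2+s}+a_0^{2+s})$, satisfies both conditions for all $g,a_0,s>0$.

We rank the positions from right to left, $y_k\ge y_{k+1}$. Initially $y_k=-k/\rho_0$ for $1\le k\le N_0$, and $y_k=(1-k)/\rho_1$ for $-N_1<k\le0$. The case $\rho_1=0$ means $N_1=0$. The initial orientations are arbitrary, either fixed or random. The integrated current through the origin is at least $n$ on the event

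$$\mathcal E=\{Q(t_f)\ge n\}=\{y_n(t_f)>0\}.$$

All estimates are uniform in $N_0\ge2\rho_0t_f$ and in $N_1$, so the system may be arbitrarily large. The positive constants $c,C$ depend only on $f,\rho_0,\rho_1$ and on the fixed parameters $q_*,q,\eta$ below.

The free rate function [2] is

$$I(n)=t_f\int_0^n dk\,\Phi\Big(\frac{k}{\rho_0t_f}\Big),\qquad \Phi(u)=1-\sqrt{1-u^2}. \tag{2}$$

We study the excess cost $X(n)=-\ln P(\mathcal E)-I(n)$. The interaction enters through

$$\beta(\ell)=\int_1^\infty \frac{dr}{r^{1+s}}\min\Big(1,\frac r\ell\Big)$$

and through the length $\ell_*$ which solves $\ell_*=t_f\beta(\ell_*)$:

$$\ell_*\sim\begin{cases}t_f^{1/(1+s)},&s<1,\\ \sqrt{t_f\ln t_f},&s=1,\\ \sqrt{t_f},&s>1.\end{cases} \tag{3}$$

The function $\beta$ is decreasing, and $\ell\beta(\ell)\ge1/s$ for $\ell\ge1$.

**Result 1: Large deviations at arbitrary coupling.** Assume (H1) and fix $q_*<1$. For $t_f\ge C$ and $C\ell_*\le n\le q_*\rho_0t_f$,

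$$-C\,\frac{n^2\ell_*}{t_f}\le X(n)\le C\,\frac{n^2\ell_*}{t_f}\ln\frac n{\ell_*}. \tag{4}$$

Moreover, $Q(t_f)\le\rho_0t_f+C\ell_*\ln t_f$ almost surely.

Since $I(n)$ is of order $n^3/t_f$, the relative error vanishes whenever $n\gg\ell_*$. Restoring units, with $q=n/(\rho_0v_0t_f)$,

$$-\ln P(Q\ge n)\simeq\rho_0v_0\gamma t_f^2\Big[q-\frac q2\sqrt{1-q^2}-\frac12\sin^{-1}q\Big]. \tag{5}$$

For $\ell_*\ll n\ll t_f$ this reduces to $n^3/(12\rho_0^2D_at_f)$. The coefficient is the bare $D_a=v_0^2/(2\gamma)$, whatever the range and strength of the repulsion.

**Result 2: The interaction correction.** Assume (H1) and (H2). Fix $0<q<1$, and set $n=\lfloor q\rho_0t_f\rfloor$ and $z=\min(2,1+s)$. For large $t_f$,

$$c\,t_f^{1+1/z}\le X(n)\le C\,t_f\ell_*\ln t_f. \tag{6}$$

The correction is therefore positive. Up to logarithms it is of order $t_f^{3/2}$ for $s\ge1$, and $t_f^{(2+s)/(1+s)}$ for $s<1$.

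**Result 3: Optimal history.** Assume (H1), take the same $n$, and fix $0<\eta<1/2$. Conditionally on $\mathcal E$, the following hold with probability tending to one.

(a) For all $0\le\Delta\le(1-\eta)t_f$ and $\eta n\le k\le(1-\eta)n$,

$$\Big|y_k(t_f-\Delta)+\frac{k\Delta}{\rho_0t_f}\Big|\le\eta\max(\Delta,\,C\ell_*\ln t_f), \tag{7}$$

$$y_{\lceil(1+\eta)n\rceil}(t_f-\Delta)\le-\frac n{\rho_0}+\eta t_f. \tag{8}$$

These describe the compressed region of density $\rho_0t_f/\Delta$ and the void behind it, found in Ref. [12] for free particles.

(b) Under (H2), the free collapse breaks down on a diverging time scale. For every $1\le\Delta_1\le c\,[t_f/(\ell_*\ln t_f)]^{1/s}$, the left side of (7) exceeds $q\Delta/20$ for some $\Delta\in[\Delta_1,2\Delta_1]$ and some $k\in[0.1n,0.9n]$. For $s\le1$ this time scale is $\ell_*$ up to logarithms, matching (a).

(c) Under (H2) and for $s<1$, the final layer satisfies

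$$c\,\ell_*\le y_{\lfloor n/4\rfloor}(t_f)-y_{\lfloor3n/4\rfloor}(t_f)\le C\ell_*\ln t_f. \tag{9}$$

## II. Ranked particles: General method

### A. Dynamics of the ranked positions

All particles move in the same Lipschitz field $F(x,t)=\sum_jf(x-x_j)$. Two particles with equal orientations therefore never meet. Two particles with opposite orientations cross at relative speed $2$, at most once between tumbles. Almost surely no tumble occurs at a crossing time, so crossings are binary and finite in number.

From now on $\sigma_k$ is the orientation at rank $k$. With $f_{ij}=f(|y_i-y_j|)\ge0$, we have

$$\dot y_k=\sigma_k+F_k,\qquad \sum_kw_kF_k=\sum_{i<j}(w_i-w_j)f_{ij} \tag{10}$$

for any weights $w_k$. Each $\sigma_k$ flips at unit rate. In addition, at a crossing,

$$(\sigma_k,\sigma_{k+1}):\quad(-,+)\longrightarrow(+,-). \tag{11}$$

### B. A bound on the weighted interaction force

**Lemma.** Let $\ell\ge1$, and let $\theta(d)>0$ satisfy $0\le\theta'\le\theta/\ell$. For $k\ge k_0$, choose reference points with $c_k-c_{k+1}\ge1/\varrho$, and set $d_k=y_k-c_k$. Suppose that $\theta(d_k-1)\le w_k\le\theta(d_k+1)$ for $k\ge k_0$, and that $w_k=0$ for $k<k_0$. Then, for every configuration,

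$$\sum_kw_kF_k\le C_0\,\varrho\,\beta(\ell)\sum_kw_k-\sum_{i<j}(w_j-w_i)_+f_{ij}, \tag{12}$$

where $C_0$ depends only on $f$.

*Proof.* By (10) it suffices to bound the terms with $w_i>w_j$, which requires $k_0\le i<j$. Set $r=y_i-y_j$ and $x=(j-i)/\varrho$, so that $d_i-d_j\le r-x$. The hypothesis on $\theta$ gives

$$(w_i-w_j)_+\le w_i\min\big(1,(r+2-x)_+/\ell\big).$$

This vanishes unless $1+r\ge(1+x)/3$. The function $\omega(r)=\min(1,(1+r)/\ell)\,(1+r)^{-1-s}$ is decreasing. Hence

$$(w_i-w_j)_+f_{ij}\le Cw_i\,\omega(x).$$

Finally, $\sum_{j>i}\omega((j-i)/\varrho)\le\varrho\int_0^\infty\omega=\varrho\beta(\ell)$. ∎

The drift in (12) depends on the density $\varrho$ of the reference points, and not on the actual density of the particles. By reflection, the same bound holds for $-\sum w_kF_k$ when the weights are supported on $k\le k_0$ and $d_k=c_k-y_k$. The last term then contains $(w_i-w_j)_+$.

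### C. Maximal displacement

Let $\bar\rho=\max(\rho_0,\rho_1)$. Apply (12) with $c_k=y_{k_0}(0)-(k-k_0)/(2\bar\rho)$ and $w_k=e^{d_k/\ell_*}$. The sum $S=\sum w_k$ satisfies

$$S(0)\le1+2\bar\rho\ell_*,\qquad \ell_*\dot S\le[1+C\beta(\ell_*)]S.$$

Since $w_{k_0}\le S$, this argument and its reflection give

$$|y_k(t)-y_k(0)|\le t_f+C\ell_*\ln t_f\qquad\text{for all }k\text{ and }t\le t_f. \tag{13}$$

This proves the last assertion of Result 1. It also shows that an interval of length $t_f$ never contains more than $Ct_f$ particles. Consequently $|F|\le Ct_f$, and $|\partial_xF|\le Ct_f$ under (H2).

## III. Large deviations of the current for the step initial condition

### A. Upper bound on the probability

**Single-particle test function.** Define $\Lambda(\theta)=\sqrt{1+\theta^2}-1$ and $\chi(\theta)=\frac12\sinh^{-1}\theta$. The Legendre transform of $\Lambda$ is $\Phi$, and

$$\sigma\theta+e^{-2\sigma\chi(\theta)}-1=\Lambda(\theta),\qquad\sigma=\pm1. \tag{14}$$

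For a parameter $5\le\ell\le t_f/3$, let

$$\phi(d,t)=\max_{\theta>0}\big[\theta d-t\Lambda(\theta)-\ell(\theta\ln\theta-\theta)\big]\ge0. \tag{15}$$

The maximizer $\theta(d,t)$ solves $d=R(\theta,t)$, where $R(\theta,t)=t\Lambda'(\theta)+\ell\ln\theta$. It follows that

$$\partial_d\phi=\theta,\quad\partial_t\phi=-\Lambda,\quad\partial_t\theta=-\Lambda'\partial_d\theta,\quad\phi(R(\theta,t),t)=t\Phi(\Lambda'(\theta))+\ell\theta. \tag{16}$$

We have $1/\partial_d\theta=t\Lambda''+\ell/\theta$, with $0<\Lambda''\le1$, and $R(\ell/t_f,t)<0$. Therefore

$$0<\partial_d\theta\le\frac\theta\ell,\qquad\text{and}\qquad\partial_d\theta\ge\frac1{2t_f}\ \text{ for }d\ge0. \tag{17}$$

The inequality $|\Lambda'''|\le3\Lambda''/\theta$ also gives $|\partial_d\ln\partial_d\theta|\le3/\ell$. Thus $\partial_d\theta$ changes by less than a factor $2$ over a unit distance.

Our test function is $p_\sigma=\phi+\sigma\chi(\theta)$. Since $0<\chi'\le1/2$, the preceding bounds imply

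$$\theta(d-1,t)\le\partial_dp_\sigma\le\theta(d+1,t),\qquad\phi(d-1,t)\le p_\sigma\le\phi(d,t)+\frac\theta2. \tag{18}$$

**Many-particle estimate.** Choose points $c_k$, $k\ge1$, with $c_k-c_{k+1}\ge1/(4\rho_0)$. Define

$$b=\frac2\ell+4C_0\rho_0\beta(\ell),\qquad d_k=y_k-c_k-bt,\qquad Z(t)=\sum_{k\ge1}p_{\sigma_k}(d_k,t).$$

Write $w_k=\partial_dp_{\sigma_k}(d_k,t)$ and $\chi_k=\chi(\theta(d_k,t))$, and set both to zero for $k\le0$. Let $\hat P$ be the law of the dynamics in which rank $k$ tumbles at rate $\gamma_k=e^{-2\sigma_k\chi_k}$. Then

$$\ln\frac{d\hat P}{dP}=\sum_{\rm tumbles}\ln\gamma_k-\int_0^{t_f}dt\sum_k(\gamma_k-1).$$

The quantity $Z$ changes in three ways.

1. At a tumble it jumps by exactly $\ln\gamma_k$.
2. At a crossing it jumps by $-2(\chi_{k+1}-\chi_k)$, by (11). This jump is nonpositive, because $d_{k+1}>d_k$ when $y_k=y_{k+1}$.
3. Between these events, (14), (16) and (17) give

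$$\frac{dp_{\sigma_k}}{dt}+\gamma_k-1=\chi'\,\partial_d\theta\,(1-\sigma_k\Lambda')+w_k(F_k-b)\le w_k\Big(\frac2\ell+F_k-b\Big).$$

We sum the last inequality over $k$ and apply the Lemma, whose hypotheses follow from (17) and (18). The drift $b$ cancels the positive terms, and we obtain

$$\ln\frac{d\hat P}{dP}\ge Z(t_f)-Z(0)+\mathcal D, \tag{19}$$

$$\mathcal D=\int_0^{t_f}dt\sum_{i<j}(w_j-w_i)_+f_{ij}+2\sum_{\rm crossings}(\chi_{k+1}-\chi_k)\ge0. \tag{20}$$

The same argument applies on any time interval, so $e^{Z(t)}$ is a supermartingale under $P$.

**Choice of the reference points.** For $1\le k\le n$, let $u_k=k/(\rho_0t_f)$ and $\theta_k=\Phi'(u_k)$, so that $\theta_k\le Cn/t_f$. We take

$$c_k=-\frac k{\rho_0}-\ell\ln\theta_k\quad(k\le n),\qquad c_k=c_n-\frac{k-n}{2\rho_0}\quad(k>n). \tag{21}$$

All spacings are at least $1/(2\rho_0)$.

For $k\le n$, the initial value of $p_{\sigma_k}$ is at most $(\ell+1)\theta_k$. For its final value we use (18), with the trial value $\theta_k$ in (15). Its increment is therefore at least

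$$t_f\Phi(u_k)+\theta_k\,[y_k(t_f)-bt_f-2].$$

For $k>n$, the final values are nonnegative. The initial values are bounded by a geometric series with sum at most $2\rho_0\ell(\ell+1)\theta_n$.

On $\mathcal E$ we have $y_k(t_f)>0$ for all $k\le n$. Hence

$$Z(t_f)-Z(0)\ge I(n)-\varepsilon,\qquad\varepsilon=C\,\frac n{t_f}\big[nt_f\beta(\ell)+\ell^2\big]. \tag{22}$$

Combining (19) and (22), we find for every event $\mathcal B$

$$P(\mathcal E\cap\mathcal B)\le e^{-I(n)+\varepsilon}\,\hat E\big[e^{-\mathcal D}\mathbf 1_{\mathcal B}\big]. \tag{23}$$

In particular $X\ge-\varepsilon$. Taking $\ell=\ell_*$ proves the first inequality in (4).

### B. Lower bound on the probability

We now construct a biased dynamics under which $\mathcal E$ is typical, and estimate its cost. The symbols $u_k$ and $c_k$ are redefined within this subsection only.

**Biased dynamics.** Set

$$\ell=\ell_*,\quad L=\ln\frac n\ell,\quad Y=K_1\ell L,\quad n'=n+\lceil\ell\rceil,\quad T=\frac{t_f}{1-\ell/n}.$$

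The constant $K_1$ is fixed below. The ratio $n/\ell$ is then taken large enough that $Y/n$ is small. Define

$$u_k=\frac{(Y-y_k(0))_+}{T}\quad(k\le n'),\qquad u_k=0\quad(k>n').$$

These velocities are at most $(1+q_*)/2$. Under the biased law $\tilde P$, rank $k$ tumbles at rate

$$\tilde\gamma_k=\Gamma_k(1-\sigma_ku_k),\qquad\Gamma_k=(1-u_k^2)^{-1/2}.$$

Tumbles then give $\sigma_k$ the mean drift $-2\Gamma_k(\sigma_k-u_k)$.

**Control of the trajectories.** Introduce

$$c_k(t)=\begin{cases}y_k(0)+u_kt-\frac12(y_k(0)-Y)_+,&k\le n',\\ \frac12\,[y_k(0)+y_{n'}(0)],&k>n'.\end{cases}$$

Within each group the spacings are at least $1/\varrho(t)$, with $\varrho(t)=2\bar\rho/(1-t/T)$. Define $B(t)$ by $B(0)=0$ and $\dot B=2/\ell+C_0\varrho(t)\beta(\ell)$. This function is convex, so

$$B(t)\le C\ell L\,t/t_f, \tag{24}$$

with $C$ independent of $K_1$.

In what follows the lower sign applies for $k\le n'$ and the upper sign for $k>n'$. Set

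$$E_k=e^{[\pm(y_k-c_k)-B]/\ell},\qquad a_k=\Big(1\pm\frac{\sigma_k}{2\Gamma_k\ell}\Big)E_k,\qquad A=\sum_ka_k.$$

Thus $A$ is large if a particle of the first group lags or one of the second group advances. Initially $A\le Cn$.

Crossings never increase $A$. For $k<n'$ the jump is $(E_{k+1}/\Gamma_{k+1}-E_k/\Gamma_k)/\ell$, with $E_{k+1}<E_k$ and $\Gamma_{k+1}\ge\Gamma_k$. For $k>n'$ it is $(E_k-E_{k+1})/\ell<0$. For $k=n'$ both weights decrease.

Between crossings, the generator $\tilde{\mathcal L}$ of the biased dynamics gives

$$\ell\,(\partial_t+\tilde{\mathcal L})a_k=\pm(a_k-E_k)(\sigma_k-u_k)+a_k(\pm F_k-\dot B)\le a_k\Big(\frac2\ell\pm F_k-\dot B\Big).$$

We apply the Lemma to the second group and its reflection to the first. Integrating in time yields

$$\tilde E\,A(t_f)+\frac1\ell\,\tilde E\int_0^{t_f}dt\sum_{i\le n'<j}(a_i+a_j)f_{ij}\le Cn. \tag{25}$$

For $n\le k\le n'$ we have $c_k(t_f)\ge Y-C\ell$. If $\mathcal E$ fails, all these ranks have $y_k(t_f)\le0$, so that $A(t_f)\ge\frac\ell2(n/\ell)^{K_1-C}$. For $K_1$ large enough, Markov's inequality gives

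$$\tilde P(\mathcal E)\ge1-\ell/n. \tag{26}$$

**Entropy cost.** The relative entropy of $\tilde P$ with respect to $P$ is

$$\mathrm{Ent}=\tilde E\int_0^{t_f}dt\sum_k(\tilde\gamma_k\ln\tilde\gamma_k-\tilde\gamma_k+1).$$

The summand equals $\Phi(u_k)+\zeta_k(u_k-\sigma_k)$, where $\zeta_k=\Gamma_k(\tanh^{-1}u_k-u_k)$. These coefficients satisfy $0\le\zeta_k\le C(n/t_f)^3$, are nondecreasing for $k\le n'$, and vanish for $k>n'$. The equation of motion gives

$$\mathrm{Ent}=t_f\sum_k\Phi(u_k)+\tilde E\sum_k\zeta_k\,[c_k(t_f)-y_k(t_f)]+\tilde E\int_0^{t_f}dt\sum_k\zeta_kF_k. \tag{27}$$

The first term is at most $I(n'+1+\rho_0Y)+CY^3/t_f\le I(n)+Cn^2Y/t_f$. For the second term we use $c_k-y_k\le B+2\ell a_k$. By (24) and (25), it is at most $C(n/t_f)^3nY$.

By (10), the only positive contributions to the third term come from pairs $i\le n'<j$ with $u_i>0$. For pairs with $a_i+a_j\ge1/2$, Eq. (25) gives $\tilde E\int dt\sum f_{ij}\le Cn\ell$. For the other pairs $E_i,E_j<1$, and hence

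$$y_i-y_j\ge c_i-c_j-2B\ge\frac{y_i(0)-y_j(0)}2+\frac{u_{n'}t}2-2B\ge\frac{j-i}{2\bar\rho}.$$

The last step uses (24) and $n\gg\ell L$. At most $\min(m,Cn)$ of these pairs have $j-i=m$. Their total force is therefore at most $Cn\beta(n)\le Cn\ell/t_f$. The third term of (27) is thus at most $C(n/t_f)^3n\ell$.

Altogether $\mathrm{Ent}\le I(n)+Cn^2Y/t_f$. We insert this bound and (26) in the entropy inequality

$$-\ln P(\mathcal E)\le\frac{\mathrm{Ent}+\ln2}{\tilde P(\mathcal E)}.$$

Since $I(n)\le Cn^3/t_f$, we obtain $X\le Cn^2Y/t_f$. This completes the proof of Result 1, and gives the upper bound in (6).

## IV. Optimal history in the ballistic regime

### A. Conditioned measure

We return to the notation of Section III A, with $n=\lfloor q\rho_0t_f\rfloor$, and now choose $\ell=t_f^{2/(1+z)}$. Since $\beta(\ell)\le C\ell^{1-z}\ln\ell$ and $z>1$,

$$\ell=o(t_f),\qquad bt_f=o(t_f^{1/z}),\qquad\varepsilon=o(t_f^{1+1/z}). \tag{28}$$

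Fix $0<\kappa\le1$ and define the length

$$H=\frac{\max(X,0)}{t_f}+\kappa\,t_f^{1/z}. \tag{29}$$

By Result 1, $H\le C\ell_*\ln t_f$. In what follows, $\kappa$ affects only how large $t_f$ must be, and not the constants.

Let $P_*=P(\,\cdot\,|\mathcal E)$. Equation (23) implies

$$P_*(\mathcal B)\le e^{t_fH}\hat P(\mathcal B),\qquad P_*(\mathcal D>2t_fH)\le e^{-t_fH}. \tag{30}$$

### B. Profile at intermediate times

Fix $t_1=t_f-\Delta\ge\eta t_f$. At time $t_1$ we replace $c_k$ by other admissible points $c_k'$ on a block of ranks, which defines a second functional $Z'$. By the supermartingale property,

$$\Sigma=Z(t_1)-Z(0)+Z'(t_f)-Z'(t_1)\qquad\text{satisfies}\qquad\langle e^\Sigma\rangle\le1. \tag{31}$$

Outside the block, the terms at time $t_1$ cancel. Inside it we will have $|c_k-c_k'|\le Ct_f$. Since $\partial_d\chi(\theta)\le1/(2\ell)$, the terms $\sigma_k\chi$ at time $t_1$ contribute at most $Ct_f^2/\ell\le C\varepsilon$ in absolute value.

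**Compressed region.** Take a block inside $[\eta n/2,n]$. Let $\delta_k$ have constant sign, with $|\delta_k|$ equal to $\mu/(\rho_0t_f)$ times the distance from $k$ to the nearest end of the block. Here $\mu\le1/2$. Set

$$\theta_k'=\Phi'(u_k+\delta_k),\qquad c_k'=-\frac k{\rho_0}-t_1\delta_k-\ell\ln\theta_k'.$$

The sequence $u_k+\delta_k$ is increasing, and the spacings remain at least $1/(2\rho_0)$.

Let $e_k=y_k(t_1)+u_k\Delta-bt_1$. At time $t_1$, the two values of $d_k$ are $R_k+e_k$ and $R_k'+e_k$, where $R_k=R(\theta_k,t_1)$ and $R'_k=R(\theta'_k,t_1)$. Define

$$G_k=\int_0^{e_k}dx\,\big[\theta(R_k+x,t_1)-\theta(R_k'+x,t_1)\big].$$

We use (16) at time $t_1$, and the trial value $\theta_k'$ at time $t_f$. On $\mathcal E$, apart from the terms already bounded, rank $k$ contributes to $\Sigma$ at least

$$t_1\Phi(u_k)+\Delta\,[\theta_k'u_k-\Lambda(\theta_k')]+G_k-C(bt_f+1).$$

The bracket is at least $\Phi(u_k)-C\delta_k^2$. Therefore

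$$\Sigma\ge I(n)-C\varepsilon+\sum_{\rm block}\big(G_k-C\Delta\delta_k^2\big). \tag{32}$$

Now let $k_0\in[\eta n,(1-\eta)n]$ and $h=\max(\Delta,KH)$, with $K\ge1$. Suppose that $y_{k_0}(t_1)+u_{k_0}\Delta\ge\eta h$. Choose the block $[k_0-\eta n/2,k_0]$ and $\delta_k\le0$. The ordering of the particles and (28) imply $e_k\ge\eta h/4$ throughout the block.

The integrand of $G_k$ is then nonnegative. Moreover $R_k,R_k'\ge ct_f$ and $|R_k-R_k'|\ge t_1|\delta_k|$. By (17), the integrand is at least $\eta|\delta_k|/2$ for $|x|\le ch$. Hence $G_k\ge ch|\delta_k|$.

If instead $y_{k_0}(t_1)+u_{k_0}\Delta\le-\eta h$, choose the block $[k_0,k_0+\eta n/2]$ and $\delta_k\ge0$. Both $e_k$ and the integrand change sign, and again $G_k\ge ch|\delta_k|$.

For a small fixed $\mu$, the sum in (32) is thus at least $ct_fh$. Markov's inequality applied to (31) gives, for every sufficiently large fixed $K$,

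$$P_*\big(|y_{k_0}(t_1)+u_{k_0}\Delta|\ge\eta h\big)\le2e^{t_fH-ct_fh}\le2e^{-t_fH}.$$

We apply this with $\eta/2$, to every rank and on a time grid of mesh $1/t_f$. Between grid points the positions change by $O(1)$, since $|F|\le Ct_f$. With $P_*$-probability tending to one, we therefore have

$$|y_k(t_f-\Delta)+u_k\Delta|\le\eta\max(\Delta,KH) \tag{33}$$

for all $k$ and $\Delta$ in the range of Result 3(a). This proves (7).

**Void.** Suppose that (8) fails at time $t_1$. On the block $n<k\le(1+\eta)n$ we then have $d_k(t_1)\ge\eta t_f-o(t_f)$. Let $c_k'-c_k$ equal $1/(4\rho_0)$ times the distance to the nearest end of this block. These points are admissible.

The shifted values of $d_k$ exceed $\eta t_f/2$, where $\theta\ge\eta/4$ by (17). The terms at time $t_1$ thus contribute at least $ct_f^2$, and $\Sigma\ge I(n)-C\varepsilon+ct_f^2$. The same time-grid argument proves (8).

## V. Interaction correction in the ballistic regime

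We now assume (H2) and show that the collapse (33) forces $\mathcal D$ to be large. We fix $\eta=q/20$ and write $\mathcal K_0=[0.1n,0.9n]$ and $\Delta_0=KH$. We consider trajectories which satisfy (33) and $\mathcal D\le2t_fH$. By (30), their $P_*$-probability tends to one.

It suffices to prove $H\ge c\,t_f^{1/z}$ with $c$ independent of $\kappa$. Choosing $\kappa\le c/2$ in (29) then gives Result 2.

### A. Long-range interactions

Suppose that $|y_k(t_f-\Delta)+u_k\Delta|\le q\Delta/20$ for all $k\in\mathcal K_0$ and all $\Delta\in[\Delta_1,2\Delta_1]$, where $1\le\Delta_1=o(t_f)$. Then $d_k=R(\theta_k,t)+o(t_f)$, so that $w_k=\theta_k+o(1)$.

For $i\in[0.1n,0.2n]$ and $j\in[0.8n,0.9n]$, we have $w_j-w_i\ge c$ and $0.4\,q\Delta\le y_i-y_j\le q\Delta$. Keeping only these pairs in (20) gives

$$\mathcal D\ge c\,t_f^2\,\Delta_1^{-s}. \tag{34}$$

Since $\mathcal D\le Ct_f\ell_*\ln t_f$, this proves Result 3(b) for every $s$.

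By (33), the hypothesis holds for $\Delta_1=\Delta_0$. Thus $2t_fH\ge ct_f^2(KH)^{-s}$, that is, $H\ge ct_f^{1/(1+s)}$. This proves Result 2 for $s\le1$.

### B. Short-range interactions

For $s>1$ we must use pairs at distance $O(1)$. Because $f(0)=0$, a high density does not by itself imply a large force: the particles could sit in tight, well-separated clumps. Such clumps are unstable, and we show that the tumbles cannot maintain them. The argument is in the spirit of the data-rate theorems of control theory [16].

All times below lie in the window $[t_f-\Delta_0,t_f]$. For $k\in\mathcal K_0$, Eq. (33) gives $|y_k|\le2\Delta_0$ and $\theta(d_k,t)=\theta_k+o(1)$. Hence $c\le\gamma_k\le C$. By (17), every crossing which involves a rank of $\mathcal K_0$ contributes at least $c/t_f$ to $\mathcal D$, so there are at most $Ct_f\mathcal D$ such crossings. These constants do not depend on $K$.

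We will twice use the following fact. For predictable weights $g_k(t)$, the exponential of

$$\sum_{\rm tumbles}g_k-\int dt\sum_k\gamma_k(e^{g_k}-1) \tag{35}$$

has mean at most one under $\hat P$. By (30), the quantity (35) is at most $2t_fH$, except with $P_*$-probability $e^{-t_fH}$.

**Step 1: Total force.** Let $k\in\mathcal K_0$. The particles with $|j-k|\le\sqrt{t_f}$ exert a total force of at most $C\sqrt{t_f}$ on it. Those with $|y_j-y_k|\ge|j-k|/(8\rho_0)$ exert at most $C$.

For any other $j\ge1$, the rear member of the pair has the larger value of $d$, by at least $3|j-k|/(8\rho_0)$. By (17) and (18), its weight $w$ exceeds that of the front member by at least $c/\sqrt{t_f}$. This also holds for $j\le0$, where $w_j=0$. Consequently

$$\int dt\sum_{k\in\mathcal K_0}\sum_jf_{kj}\le Ct_f^{3/2}\Delta_0+C\sqrt{t_f}\,\mathcal D\le Ct_f^{3/2}\Delta_0. \tag{36}$$

**Step 2: Tumbles.** Let $r_{\min}(t)$ be the smallest gap between adjacent ranks of $\mathcal K_0$ with opposite orientations. Set

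$$\xi=\ln_+\big(t_f^{-6}/r_{\min}\big),\qquad\Xi=\sum_{\text{tumbles in }\mathcal K_0}(1+\xi/2),$$

where $\xi$ is evaluated just before each tumble, and $\xi=0$ if there is no such gap.

While such a gap is smaller than $t_f^{-6}$, it varies at speed at least $2-Ct_f^{-5}\ge1$. Between successive tumbles or crossings involving $\mathcal K_0$, each gap traverses that range at most once. Hence

$$\int dt\,e^{\xi/2}\le\Delta_0+2nt_f^{-6}\,(1+\Xi+Ct_f\mathcal D).$$

Using (35) with $g_k=1+\xi/2$ on $\mathcal K_0$, we also have $\Xi\le2t_fH+Ct_f\int dt\,e^{\xi/2}$. Together these give

$$\Xi\le Ct_f\Delta_0. \tag{37}$$

**Step 3: Marked particles.** By averaging over the possible endpoints, there is an interval of ranks $\mathcal K$, with $[0.2n,0.8n]\subset\mathcal K\subset\mathcal K_0$, whose ends are crossed at most $C\mathcal D$ times.

We now follow the individual particles $x_i$ of (1). None is marked at the start of the window. A particle becomes marked when it tumbles with its rank in $\mathcal K$, and loses its mark when it leaves $\mathcal K$. There are at most $n+C\mathcal D$ markings.

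Let $U(t)$ be the number of unmarked particles in $\mathcal K$. We use (35) with $g_k=-1$ on these particles, simultaneously for the at most $n^2$ choices of $\mathcal K$. This gives

$$c\int dt\,U\le n+C\mathcal D+2t_fH\le Ct_f\Delta_0/K.$$

For $K$ large enough, the time-averaged number of marked particles is therefore at least $n/2$.

Choose $r_0\le1$ such that $f'\ge c$ on $[0,2r_0]$, which is possible by (H2). Divide the line into cells of length $r_0$, and let $\nu_m$ be the number of marked particles in cell $m$. Only $C\Delta_0$ cells can contain marked particles, so the Cauchy–Schwarz inequality gives

$$\int dt\sum_m\nu_m^2\ge c\,t_f^2. \tag{38}$$

**Step 4: Instability of clumps.** For a marked particle $i$, let $\lambda_i$ be the distance to the nearest other marked particle with the same orientation. Define

$$S=\sum_{i\ \rm marked}\ln_+(r_0/\lambda_i)\ge0.$$

Initially $S=0$, and removing a mark cannot increase $S$. A particle which tumbles in $\mathcal K$ joins its new orientation class at distance at least $r_{\min}$ from all marked members. This can increase only its own term and those of its two neighbours. By (37), the upward jumps of $S$ add up to at most

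$$3\sum_{\rm tumbles}(6\ln t_f+\xi)\le Ct_f\Delta_0\ln t_f.$$

Between jumps, if $\lambda_i<r_0$, the mean value theorem gives $\dot\lambda_i/\lambda_i=\sum_jf'(x^*-x_j)$ for some $x^*$ within $r_0$ of $x_i$. Each particle within $r_0$ of $x_i$ contributes at least $c$. By (H2), every other particle contributes at least $-Cf(|x_i-x_j|)$. In each cell, at most two marked particles have $\lambda_i\ge r_0$. Thus

$$\dot S\le-c\sum_m\nu_m(\nu_m-2)+C\sum_{k\in\mathcal K_0}\sum_jf_{kj}.$$

We integrate over the window and use $S\ge0$, (36) and (38). The result is

$$c\,t_f^2\le Ct_f^{3/2}\Delta_0+Ct_f\Delta_0\ln t_f.$$

Hence $H=\Delta_0/K\ge c\sqrt{t_f}$, which completes the proof of Result 2.

### C. Comparison with previous works

Equation (5) and the profile (7)–(8) were previously known for $f=0$ [2,12]. They survive because a bounded force lets the gas be compressed at a subleading cost. For the exclusion process, in contrast, the interaction changes the coefficient of the cubic tail [6,7].

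The scale $\ell_*$ has a simple heuristic interpretation. Packing $n$ particles into a width $\ell$ costs an interaction energy of order $n^2\beta(\ell)$. Carrying them an extra distance $\ell$ costs an action of order $n^2\ell/t_f$. The two costs balance at $\ell=\ell_*$.

At the lower end of our range, $n\sim\ell_*$, the cost (5) is of order $\ell_*^3/t_f$. Matching this to a Gaussian corresponds to a variance of order $t_f/\ell_*$. This equals $t_f^{s/(1+s)}$, $\sqrt{t_f/\ln t_f}$ and $\sqrt{t_f}$ in the three cases of (3), in agreement with the growth laws of Refs. [10,12].

## VI. Conclusion

We have determined the large deviations of the quenched current of repulsive RTPs for $Q\gg\ell_*$, at any coupling and for both short- and long-range forces. The leading rate function and the macroscopic collapse are those of free particles. In the ballistic regime the repulsion adds a positive cost of order $t_f^{1+1/z}$, up to logarithms, and modifies the last stage of the collapse however weak it is.

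Several questions remain open. The two bounds in (6) differ by logarithmic factors, and we have not computed the amplitude of the correction. For $s\ge1$ we have only an upper bound on the width of the final layer. For $s>1$ the time scales in Results 3(a) and 3(b) do not match. Our method does not give the rate function at $Q\sim\ell_*$, nor the annealed and reservoir generating functions computed to first order in Ref. [12]. Finally, it excludes the log-gas, where the balance above gives $\ell_*\sim t_f$ and we expect the ballistic rate function itself to change.

## Appendix A: Width of the final layer for long-range interactions

The upper bound in (9) follows from (7) at $\Delta=0$. For the lower bound, assume (H2) and $s<1$. We show that for some $\alpha>0$, on every trajectory and at all $t\le t_f$, an interval of length $\lambda\in[4,t_f]$ contains at most $Ct_f(\lambda/\ell_*)^\alpha$ particles. Taking $\lambda=c\ell_*$ then gives (9). We use a first-contact argument of the type used for moduli of continuity in Ref. [17].

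Let $\psi$ be even, with $\psi=0$ on $[0,1]$ and $\psi'(x)=\min(x-1,1)$ for $x\ge1$. It suffices to prove that, for all $x$ and $4\le\lambda\le t_f$,

$$\mathcal T(x,\lambda)=\sum_i[\lambda-\psi(x_i-x)]_+<A\lambda^{1+\alpha},\qquad A=M(t_f+t)\,\ell_*^{-\alpha}. \tag{A1}$$

For $M$ large this holds at $t=0$. By (13), it also holds at all times for $\lambda\ge\ell_*$.

Suppose that equality first occurs at some $(x,\lambda)$, necessarily with $\lambda<\ell_*$, and translate so that $x=0$. No particle has $\psi(x_i)=\lambda$, since it would produce a convex corner at a maximum in $x$. Call a particle inner if $\psi(x_i)<\lambda$, and outer otherwise.

Let $m$ be the number of inner particles, so that $m\ge A\lambda^\alpha$, and let $\nu=\sum_{\rm in}|\psi'(x_i)|$. Stationarity in $x$ gives $\sum_{\rm in}\psi'(x_i)=0$. The equation of motion gives

$$\partial_t\mathcal T\le\nu-\sum_{i<j\ \rm in}|\psi'(x_i)-\psi'(x_j)|f_{ij}+\Pi,\qquad\Pi=\sum_{i\ \rm in}|\psi'(x_i)|\sum_{j\ \rm out}f_{ij}.$$

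In the middle sum we keep only the pairs on opposite sides of the origin. Their coefficients add up to $m\nu/2$, and each contributing pair is at a distance between $1$ and $3\lambda$. This sum is therefore at least $c\,m\nu\lambda^{-1-s}$.

We claim that

$$\Pi\le\nu+C\alpha\,m\nu\,\lambda^{-1-s}. \tag{A2}$$

By (13), particles farther than $t_f/4$ exert a force $O(t_f^{-s})$, which is covered by the first term. For the others we distinguish two cases.

*Case $\lambda\le8$.* For $0<r\le t_f/2$, the bound (A1) gives

$$\mathcal T(0,\lambda+r)-\mathcal T(0,\lambda)-rm\le\alpha mr(1+r/\lambda).$$

Hence at most $C\alpha m(1+r)$ outer particles lie within $r\le t_f/4$ of the inner region. They exert a force of at most $C\alpha m$ on any inner particle, which proves (A2).

*Case $\lambda>8$.* Stationarity in $\lambda$ gives $m=(1+\alpha)A\lambda^\alpha$. Then

$$\lambda\nu\ge\sum_{\rm in}\psi(x_i)=\lambda m-\mathcal T\ge\alpha m\lambda/2.$$

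Taylor's formula applied to (A1) gives

$$\mathcal T(0,\lambda+r)-\mathcal T(0,\lambda)-rm\le\alpha mr^2/\lambda,\qquad-\lambda/2\le r\le t_f/2.$$

So at most $C\alpha mr/\lambda$ particles lie within $r$ of the boundary of the inner region, for $r\le t_f/4$ outside and $r\le\lambda/4$ inside. These outer particles exert a force of at most $C\alpha m\,\delta^{-s}/\lambda$ on an inner particle at depth $\delta$. Summing separately over $\delta>\lambda/4$ and $\delta\le\lambda/4$, and using $s<1$, we find

$$\Pi\le\nu+C\alpha m\lambda^{-1-s}(\nu+\alpha m).$$

Since $\alpha m\le2\nu$, this proves (A2).

In both cases,

$$\partial_t\mathcal T\le\nu\big[2-(c-C\alpha)\,m\lambda^{-1-s}\big],\qquad m\lambda^{-1-s}\ge Mt_f\ell_*^{-1-s}\ge cM.$$

Choosing first $\alpha$ small and then $M$ large gives $\partial_t\mathcal T\le0$. Since $A$ is strictly increasing, a first contact is impossible. This proves (A1).
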